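\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathfrak H}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\cee}{\mathcal E}
\newcommand{\cff}{\mathcal F}
\newcommand{\cgg}{\mathcal G}

\begin{document}

\title{Exact spatial asymptotics of the stochastic heat equation with arbitrary non-negative initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the almost sure growth rate, over large balls, of the maximum of the parabolic Anderson model divided by the heat flow of its initial datum. The noise is white in time, and the initial datum is any non-zero non-negative measure with finite heat flow. This proves a conjecture of Huang and L\^e in full, including the narrow wedge case of the KPZ equation. The spatial covariance need not be bounded or homogeneous, and the rate is given by one variational formula involving the Hartree energy. Rough fractional noise is also covered.
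\end{abstract}
\maketitle

\section{Introduction}

This article concerns the tall peaks of the solution to
\begin{equation}\label{SHE}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\dot W,\qquad u(0,\cdot)=u_0,
\end{equation}
on $\RR^\ell$, $\ell\ge1$, understood in the It\^o sense. The noise is the centered Gaussian family with covariance
\[
\EE[W(\phi)W(\psi)]=\int_0^\infty\int_{\RR^\ell}\cff\phi(s,\xi)\overline{\cff\psi(s,\xi)}\,\mu(d\xi)ds,
\]
where $\cff\phi(s,\xi)=\int e^{-i\xi\cdot x}\phi(s,x)dx$ and $\mu$ is a non-zero symmetric tempered measure. Its spatial covariance is the distribution $\gamma(x)=\int e^{i\xi\cdot x}\mu(d\xi)$. We write $\BB(z,r)$ for the closed ball with center $z$ and radius $r$, and we assume one of the following.
\begin{itemize}
\item[(H.1)] $\mu$ is finite and $\gamma(x)\to0$ as $|x|\to\infty$.
\item[(H.2)] $\gamma$ is a non-negative measure, and
\begin{itemize}
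\item[(a)] $\int(1+|\xi|^2)^{\eta-1}\mu(d\xi)<\infty$ for some $\eta\in(0,1)$;
\item[(b)] $\sup_{0<r\le1}\gamma(\BB(z,r))/\gamma(\BB(0,r))\to0$ as $|z|\to\infty$.
\end{itemize}
\item[(H.3)] $\ell=1$ and $\mu(d\xi)$ is a multiple of $|\xi|^{1-2H}d\xi$, with $H\in(\frac14,\frac12)$.
\end{itemize}
Condition (H.2a) is the usual strengthening of Dalang's condition that gives a H\"older continuous solution. Condition (H.2b) says that correlations decay. Some decay is needed, since a constant $\gamma$ produces no spatial peaks. We do not assume the following scaling property, except where we say so.
\begin{itemize}
\item[(S)] $\mu$ has a density that is homogeneous of degree $\alpha-\ell$, for some $\alpha\in(0,2)$.
\end{itemize}

\begin{example}
Every integrable spectral density satisfies (H.1). Every non-negative $\gamma$ with property (S) satisfies (H.2), by Remark \ref{rem:hyp}. This covers space-time white noise ($\ell=\alpha=1$), Riesz kernels and products of fractional kernels. Thus all the noises of \cite{HL} are included. Bessel kernels obeying (H.2a) satisfy (H.2) but not (S). Under (H.3), property (S) holds with $\alpha=2-2H$.
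\end{example}

Let $p_s(x)=(2\pi s)^{-\ell/2}e^{-|x|^2/(2s)}$. The initial datum is a non-zero, non-negative Borel measure such that
\begin{equation}\label{u0}
p_s*u_0(x)<\infty\qquad\text{for all }s>0,\ x\in\RR^\ell .
\end{equation}
We fix $t>0$ and study the continuous version of
\[
U(x)=\frac{u(t,x)}{p_t*u_0(x)}.
\]
The answer involves the Hartree energy
\[
\cee_H(\gamma)=\sup\Big\{\int|\cff(g^2)|^2d\mu-\int|\nabla g|^2dx:\ g\in W^{1,2}(\RR^\ell),\ \|g\|_{L^2}=1\Big\}.
\]

For initial data bounded above and away from zero, the order of $\sup_{|x|\le R}\log u(t,x)$ was found by Conus, Joseph, Khoshnevisan and Shiu \cite{CJK,CJKS}. Chen \cite{Chen} computed the exact limit for bounded covariances and for the standard homogeneous ones. Chen, Hu, Nualart and Tindel \cite{CHNT} did so under (H.3). Huang and L\^e \cite[Conjecture 1.2]{HL} conjectured that, for bounded covariances and for non-negative homogeneous ones, the same limits hold for $\sup_{|x|\le R}\log U(x)$ under \eqref{u0} alone. They proved the upper bound for compactly supported $u_0$. They obtained the lower bound when $u_0$ is a Dirac mass and $\gamma$ is bounded and H\"older continuous at the origin.

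For space-time white noise and $u_0=\delta_0$, Pu \cite{Pu1} used association and the tail estimates of Ganguly and Hegde \cite{GH} to prove
\[
\liminf_{R\to\infty}(\log R)^{-\frac23}\sup_{|x|\le R}\log U(x)\ge\frac14\Big(\frac t2\Big)^{\frac13},
\]
which is below the conjectured constant $\frac34(2t/3)^{1/3}$. Lyu \cite{Lyu2} treated two classes of measure-valued data for a Stratonovich equation with noise colored in time. Our first result settles the conjecture and extends it to rough noise.

\begin{theorem}\label{thm:conj}
Let $u_0$ be a non-zero non-negative measure satisfying \eqref{u0}. Under {\rm(H.1)},
\[
\lim_{R\to\infty}(\log R)^{-\frac12}\sup_{|x|\le R}\log U(x)=\sqrt{2\ell\gamma(0)t}\qquad\text{a.s.}
\]
If $\gamma$ is non-negative and satisfies {\rm(S)}, or if {\rm(H.3)} holds, then
\[
\lim_{R\to\infty}(\log R)^{-\frac2{4-\alpha}}\sup_{|x|\le R}\log U(x)=\frac{4-\alpha}2\,\ell^{\frac2{4-\alpha}}\Big(\frac{t\,\cee_H(\gamma)}{2-\alpha}\Big)^{\frac{2-\alpha}{4-\alpha}}\qquad\text{a.s.}
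\]
\end{theorem}

For space-time white noise $\cee_H=\frac1{12}$. Taking $u_0=\delta_{x_0}$, we get
\[
\lim_{R\to\infty}(\log R)^{-\frac23}\sup_{|x|\le R}\Big(\log u(t,x)+\frac{(x-x_0)^2}{2t}\Big)=\frac34\Big(\frac{2t}3\Big)^{\frac13}\qquad\text{a.s.}
\]

Theorem \ref{thm:conj} is a special case of a law that needs no scaling. For real $m,n>0$ put
\begin{equation}\label{Lambda}
\cee(m)=\cee_H(m\gamma),\qquad \Lambda(n)=\inf_{m>0}\Big\{\frac nm+\frac t2\,\cee(m)\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume one of {\rm(H.1)--(H.3)}, and let $u_0$ be a non-zero non-negative measure satisfying \eqref{u0}. Then
\begin{equation}\label{main}
\lim_{R\to\infty}\frac1{\Lambda(\ell\log R)}\sup_{|x|\le R}\log U(x)=1\qquad\text{a.s.}
\end{equation}
Moreover, for every $x\in\RR^\ell$,
\begin{equation}\label{tail}
\lim_{n\to\infty}\frac1n\log\PP\big(\log U(x)\ge\Lambda(n)\big)=-1 .
\end{equation}
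\end{theorem}

As far as we know, \eqref{main} is new in this generality even for $u_0\equiv1$. The rate need not be a power of $\log R$.

\begin{example}\label{ex:log}
Let $\mu(d\xi)=(1+|\xi|^2)^{-\ell/2}d\xi$. Then $\gamma(x)\sim c_\ell\log(1/|x|)$ at the origin, where $c_\ell$ is the area of the unit sphere, and
\[
\sup_{|x|\le R}\log U(x)\sim\Big(\frac{c_\ell\,\ell\, t}2\,\log R\,\log\log R\Big)^{1/2}\qquad\text{a.s.}
\]
High moments of a model with log-correlated noise were studied in \cite{Lyu1}.
\end{example}

The proof has three parts. First, $U(x)$ is an average of normalized fundamental solutions over a probability measure $\nu_x$, and the mean of $\nu_x$ is a monotone function of $x$. Minty's parametrization of monotone maps \cite{Min} then shows that a ball of radius $R$ offers only about $R^\ell$ chances for a peak, however irregular $u_0$ is.

Second, we avoid the localization of the equation that caused the difficulty in \cite{HL}. As in \cite{Chen,HL}, we test the noise against a near-optimal profile. A Cameron--Martin shift, a standard device also used for the spatial minimum in \cite{Pu2}, produces a peak with probability at least $R^{-o(1)}$. Since $\log U$ is a convex function of the noise, Ehrhard's inequality raises this probability to $1-R^{-c}$. The use of Ehrhard's inequality for lower deviations goes back to Paouris and Valettas \cite{PV}; see \cite{LX} for polymer models.

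Third, without (S) the high moments cannot be reduced to the fixed-potential mean-field limit of Chen and Phan \cite{CP}. We prove a quantitative Hartree bound instead (Proposition \ref{prop:hartree}). It combines L\'evy-Leblond's splitting of the particles \cite{LL} with conditioning on a few particles, as in information-theoretic de Finetti theorems \cite{BH}, and it uses Fisher information in place of entropy. For Fisher information in Hartree limits see \cite{Kie}, and for related estimates on attractive Bose gases see \cite{JV}.

Section \ref{sec:pre} sets up notation and studies $\nu_x$. Section \ref{sec:var} contains the deterministic variational estimates, and Section \ref{sec:FK} the Feynman--Kac formulas. Moments and continuity are treated in Section \ref{sec:mom}. The theorems are proved in Section \ref{sec:spatial}.

\section{Preliminaries}\label{sec:pre}

Positive constants $c,C$ may depend on $t,\ell,\mu,u_0$ and on parameters declared fixed. They never depend on $n,m,R$, on spatial points, or on the smoothing parameter $\epsilon$ used below. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set $\log0=-\infty$.

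Let $\HH_0$ be the completion of the Schwartz space for the inner product $\langle g,h\rangle_{\HH_0}=\int\cff g\,\overline{\cff h}\,d\mu$. Then $W$ is an isonormal process over $\HH=L^2([0,t];\HH_0)$. Put
\[
\gamma_s=p_s*\gamma,\qquad \kappa(\lambda)=\int\frac{\mu(d\xi)}{\lambda+|\xi|^2}=\int_0^\infty e^{-\lambda s}\gamma_{2s}(0)ds .
\]
Under (H.2), $\eta$ is the exponent in (H.2a). We set $\eta=\frac12$ under (H.1) and $\eta=H-\frac14$ under (H.3). The integral in (H.2a) is then finite in all three cases, so
\begin{equation}\label{eta}
|\gamma_s(x)|\le\gamma_s(0)\le Cs^{\eta-1}\quad(0<s\le2t+2),\qquad \kappa(\lambda)\le C\lambda^{-\eta}\quad(\lambda\ge1).
\end{equation}

\begin{remark}\label{rem:hyp}
Let $\gamma\ge0$, and let $\phi_r$ be an even mollifier supported in $\BB(0,r/2)$. Testing $\gamma$ against $\phi_r*\phi_r$ gives $\gamma(\BB(0,r))\ge cr^\ell\int|\cff\phi_r|^2d\mu$. By Fatou's lemma and monotonicity, $\gamma(\BB(0,r))\ge cr^\ell$ for all $r\le1$. Hence (H.2b) holds if, outside a bounded set, $\gamma$ is a function tending to zero.

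If instead (S) holds, then $\mu(\BB(0,r))=cr^\alpha$, which gives (H.2a). The ratio in (H.2b) equals $\gamma(\BB(z/r,1))/\gamma(\BB(0,1))\le C\gamma_1(z/r)$. This tends to zero uniformly in $r\le1$ by the Riemann--Lebesgue lemma.
\end{remark}

The solution of \eqref{SHE} is the sum of the Wiener chaos series obtained by iterating the mild equation; see \cite{HLN,CH,HL}. Let $B_\tau^{z,x}$ be a Brownian bridge from $z$ at time $0$ to $x$ at time $\tau$, independent of $W$. Let $\K_\tau(z,x)$ be the solution at $(\tau,x)$ with datum $\delta_z$, divided by $p_\tau(x-z)$. Its expansion in multiple integrals is
\begin{equation}\label{chaos}
\K_\tau(z,x)=1+\sum_{k\ge1}\mathcal I_k(q_k),
\end{equation}
where $k!\,q_k(s_1,\cdot,\dots,s_k,\cdot)$ is the joint density of $B_\tau^{z,x}(s_1),\dots,B_\tau^{z,x}(s_k)$ for $s_j\in(0,\tau)$. Convergence is checked in Lemma \ref{lem:chaos}. By linearity in $u_0$,
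\begin{equation}\label{rep}
U(x)=\int\K_t(z,x)\,\nu_x(dz),\qquad \nu_x(dz)=\frac{p_t(x-z)\,u_0(dz)}{p_t*u_0(x)} .
\end{equation}
Everything we need about $u_0$ is in the next lemma. Put
\[
b(x)=\int z\,\nu_x(dz),\qquad w(x)=x+b(x),\qquad \X(L)=\big\{x:\ \nu_x(\BB(b(x),L))\ge\tfrac12\big\}.
\]

\begin{lemma}\label{lem:geo}
{\rm(i)} For all $x,x'$ we have $(x-x')\cdot(b(x)-b(x'))\ge0$ and $|b(x)|\le C(1+|x|)$.

{\rm(ii)} The map $w$ is a homeomorphism of $\RR^\ell$, and
\[
|x-x'|+\|\nu_x-\nu_{x'}\|_{\rm TV}\le C|w(x)-w(x')|.
\]

{\rm(iii)} There is $L_0$ such that $\X(L_0)$ contains at least half of the volume of $\BB(0,R)$ for every $R\ge1$.
\end{lemma}

\begin{proof}
The function $\varphi(x)=\log\int e^{(x\cdot z-|z|^2/2)/t}u_0(dz)$ is smooth and convex, and $b=t\nabla\varphi$. So $b$ is monotone. From $x\cdot z\le|x|^2+|z|^2/4$ and \eqref{u0} we get $\varphi(x)\le|x|^2/t+C$. Convexity gives $\varphi(x)\ge-C(1+|x|)$. For a unit vector $e$ and $r=1+|x|$, it follows that
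\[
r\,e\cdot\nabla\varphi(x)\le\varphi(x+re)-\varphi(x)\le Cr^2.
\]
This proves (i).

The map $w$ is the gradient of a smooth, strongly convex function, hence a homeomorphism. Expanding the square,
\[
|w(x)-w(x')|^2\ge|x-x'|^2+2(x-x')\cdot(b(x)-b(x')).
\]
The two relative entropies between $\nu_x$ and $\nu_{x'}$ add up to $(x-x')\cdot(b(x)-b(x'))/t$. Pinsker's inequality now gives (ii).

Finally, $\int|z-b(x)|^2\nu_x(dz)=t\operatorname{div}b(x)$. By (i) and the divergence theorem, the average of this quantity over $\BB(0,R)$ is bounded uniformly in $R\ge1$. Markov's inequality, applied first in $x$ and then in $z$, gives (iii).
\end{proof}

Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality \cite{Ehr} states that, for the standard Gaussian measure $\mathsf g$ on $\RR^k$, closed convex sets $A_0,A_1$ of positive measure and $\vartheta\in(0,1)$,
\begin{equation}\label{ehr}
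\Phi^{-1}\big(\mathsf g((1-\vartheta)A_0+\vartheta A_1)\big)\ge(1-\vartheta)\Phi^{-1}(\mathsf g(A_0))+\vartheta\,\Phi^{-1}(\mathsf g(A_1)).
\end{equation}

\section{Variations}\label{sec:var}

For a probability density $\rho$, let
\[
Q(\rho)=\int|\cff\rho|^2d\mu,\qquad I(\rho)=4\int|\nabla\sqrt\rho|^2dx .
\]
Both functionals are convex and translation invariant. In particular, convolution with a probability measure does not increase the Fisher information $I$. We only consider densities with $I(\rho)<\infty$. In this notation,
\[
\cee(m)=\sup_\rho\{mQ(\rho)-I(\rho)/4\}.
\]
Since $\|\nabla\rho\|_{L^1}^2\le I(\rho)$, we have
\begin{equation}\label{QI}
|\cff\rho(\xi)|^2\le\min\{1,I(\rho)|\xi|^{-2}\},\qquad Q(\rho)\le\kappa(\lambda)(\lambda+I(\rho))\quad(\lambda>0).
\end{equation}
The choice $\rho=p_{s/2}$ gives
\begin{equation}\label{gauss}
m\gamma_s(0)\le\cee(m)+\frac\ell{2s}\qquad(m,s>0).
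\end{equation}

\begin{lemma}\label{lem:basic}
{\rm(i)} The function $\cee$ is non-negative, non-decreasing and convex. It satisfies $\cee(\theta m)\ge\theta\cee(m)$ for $\theta\ge1$, and $cm-C\le\cee(m)\le C(1+m)^{1/\eta}$.

{\rm(ii)} For $\theta\ge1$ we have $\sqrt\theta\,\Lambda(n)\le\Lambda(\theta n)\le\theta\Lambda(n)$. For large $n$ we have $c\sqrt n\le\Lambda(n)\le Cn^{1/(1+\eta)}$. The infimum in \eqref{Lambda} is attained at some $m_n\ge n/\Lambda(n)$.

{\rm(iii)} For all $n,s>0$ we have $\gamma_s(0)\le Cn^{-1}\Lambda(n)\,(\Lambda(n)+s^{-1})$.

{\rm(iv)} For large $m$ we have $\kappa(\cee(m))\le Cm^{-1}\log m$.
\end{lemma}

\begin{proof}
(i) $\cee$ is a supremum of non-decreasing affine functions, and $\cee(0)=0$. The lower bound is \eqref{gauss} with $s=1$. For the upper bound, take $\lambda=C(1+m)^{1/\eta}$ with $C$ so large that $m\kappa(\lambda)\le\frac14$. Then \eqref{QI} gives $\cee(m)\le\lambda/4$.

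(ii) Substituting $\sqrt\theta\,m$ for $m$ in \eqref{Lambda} gives the first inequality, and $\cee\ge0$ gives the second. The remaining claims follow from (i), with $m=n^{\eta/(1+\eta)}$ for the upper bound on $\Lambda$.

(iii) Use \eqref{gauss} at $m_n$, together with $\cee(m_n)\le2\Lambda(n)/t$.

(iv) Let $\lambda=\cee(m)\ge1$ and $s_0=m^{-1/\eta}$. By \eqref{eta} and \eqref{gauss},
\[
\kappa(\lambda)\le Cs_0^\eta+\frac1m\int_{s_0}^\infty e^{-\lambda s}\Big(\lambda+\frac\ell{4s}\Big)ds\le\frac{C\log m}m.\qedhere
\]
\end{proof}

The next two lemmas supply the profiles for the lower bound. We allow a mixture of profiles, which will be used during different time intervals.

\begin{lemma}\label{lem:profile}
There is a constant $K$ such that the following holds for all large $n$. There are smooth densities $\rho_1,\rho_2,\rho_3\le n^K$ supported in $\BB(0,2)$, and weights $\theta_j\ge0$ with sum one, for which $A=\sum\theta_jQ(\rho_j)$ and $D=\sum\theta_jI(\rho_j)$ satisfy
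\begin{equation}\label{prof}
\sqrt{2ntA}-\frac t8D\ge\Lambda(n)-C.
\end{equation}
In addition,
\begin{equation}\label{prof2}
1+\frac{\Lambda(n)}n(\Lambda(n)+D)\le CA .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal P_n$ be the set of smooth densities supported in $\BB(0,2)$ with $\rho\le n^K$ and $I(\rho)\le n^K$. We first show that, for a suitable $K$ and every $0<m\le n$,
\begin{equation}\label{Pn}
\sup_{\rho\in\mathcal P_n}\{mQ(\rho)-I(\rho)/4\}\ge\cee(m)-C.
\end{equation}
Start with a density $\rho$ that is within $1$ of the supremum defining $\cee(m)$. We use IMS localization. Fix a smooth $\chi\ge0$ supported in $\BB(0,1)$ with $\int\chi^2=1$. Write $\chi(\cdot-a)^2\rho=v_a\rho^a$, where $v_a\ge0$ and $\rho^a$ is a probability density. Then
\[
\int v_a\,da=1,\qquad\rho=\int v_a\rho^a\,da,\qquad\int v_aI(\rho^a)\,da=I(\rho)+4\|\nabla\chi\|_{L^2}^2.
\]
Since $Q$ is convex, some $\rho^a$ is within $C$ of the supremum. After a translation, we may therefore assume that $\rho$ is supported in $\BB(0,1)$ and that $mQ(\rho)-I(\rho)/4\ge\cee(m)-C\ge-C$. Comparing this with $2mQ(\rho)-I(\rho)/4\le\cee(2n)$ gives $I(\rho)\le Cn^{1/\eta}$.

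Now convolve $\rho$ with a mollifier $\phi_r$ supported in $\BB(0,r)$, $r\le1$, with $\phi_r\le Cr^{-\ell}$. We have $1-|\cff\phi_r(\xi)|^2\le\min\{1,2r^2|\xi|^2\}$. So \eqref{QI} and \eqref{eta} give
\[
Q(\rho)-Q(\rho*\phi_r)\le3I(\rho)\kappa(r^{-2})\le Cn^{1/\eta}r^{2\eta}.
\]
This is at most $1/n$ when $r$ is a suitable fixed negative power of $n$. Then $\rho*\phi_r\in\mathcal P_n$ for a suitable $K$, and \eqref{Pn} follows.

For $m>n$, the left side of \eqref{Pn} is at least $\cee(n)-C$, which exceeds $2\Lambda(n)/t$ for large $n$. Let $\mathcal C$ be the closed convex hull of $\{(Q(\rho),I(\rho)):\rho\in\mathcal P_n\}$. It is compact by \eqref{QI}. The expression in braces below is continuous, convex in $m$ and affine in $(A,D)$. Sion's minimax theorem \cite{Sion} therefore gives
\[
\max_{(A,D)\in\mathcal C}\Big(\sqrt{2ntA}-\frac t8D\Big)=\inf_{m>0}\max_{(A,D)\in\mathcal C}\Big\{\frac nm+\frac t2\Big(mA-\frac D4\Big)\Big\}\ge\Lambda(n)-C.
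\]
Continuity and Carath\'eodory's theorem yield \eqref{prof}. In turn, \eqref{prof} implies $\Lambda(n)+D\le C\sqrt{nA}$. Together with $\Lambda(n)\ge c\sqrt n$, this gives \eqref{prof2}.
\end{proof}

\begin{lemma}\label{lem:decor}
There is a function $\omega$, with $\omega(L)\to0$ as $L\to\infty$, such that
\[
|\langle\rho,\rho(\cdot-z)\rangle_{\HH_0}|\le\omega(L)\Big(1+\frac{\Lambda(n)}n\big(\Lambda(n)+I(\rho)\big)\Big)
\]
for all large $n$, all $|z|\ge L\ge6$ and all smooth densities $\rho$ supported in $\BB(0,2)$.
\end{lemma}

\begin{proof}
Under (H.1) and (H.3), $\gamma$ agrees away from the origin with a function tending to zero at infinity, and the claim is immediate. Assume (H.2). We first prove
\begin{equation}\label{square}
\int_0^\infty\|\Delta p_s*\rho\|_{L^1}^2\,ds\le CI(\rho).
\end{equation}
Let $g=\sqrt\rho$ and $\Box_hg=g(\cdot+h)+g(\cdot-h)-2g$. Then
\[
\Box_h\rho=2g\,\Box_hg+(g(\cdot+h)-g)^2+(g(\cdot-h)-g)^2 .
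\]
Also $\|g(\cdot\pm h)-g\|_{L^2}^2=-\langle g,\Box_hg\rangle_{L^2}$, so $\|\Box_h\rho\|_{L^1}\le4\|\Box_hg\|_{L^2}$. The kernel $\Delta p_s$ is even, has integral zero and is bounded in absolute value by $Cs^{-1}p_{2s}$. Hence $\Delta p_s*\rho=\frac12\int\Delta p_s(h)\Box_h\rho\,dh$, and
\[
\|\Delta p_s*\rho\|_{L^1}^2\le\frac C{s^2}\int p_{2s}(h)\|\Box_hg\|_{L^2}^2dh\le\frac C{s^2}\int\min\{1,s^2|\xi|^4\}|\cff g(\xi)|^2d\xi .
\]
Integration in $s$ gives \eqref{square}.

Let $\tilde\gamma$ be the restriction of $\gamma$ to $\{|x|\ge L-4\}$. Let $\omega_0$ be the supremum of the ratios in (H.2b) over all centers of norm at least $L-5$. Then $\tilde\gamma(\BB(y,r))\le\omega_0\gamma(\BB(0,r))$ for all $y$ and all $r\le1$. Covering space by balls of radius $\sqrt s$, we obtain
\[
\|p_s*\tilde\gamma\|_{L^\infty}\le C\omega_0s^{-\ell/2}\gamma(\BB(0,\sqrt s))\le C\omega_0\gamma_s(0)\qquad(s\le1).
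\]
Define $\psi(s)=\iint\rho(x)\rho(y-z)(p_{3s}*\tilde\gamma)(x-y)\,dxdy$. The support condition gives $\psi(0+)=\langle\rho,\rho(\cdot-z)\rangle_{\HH_0}$. Distribute the three factors of $p_{3s}=p_s*p_s*p_s$ among the two densities and $\tilde\gamma$. For $s\le1$, this yields
\[
|\psi(s)|+s|\psi'(s)|\le C\omega_0\gamma_s(0),\qquad|\psi''(s)|\le C\omega_0\gamma_s(0)\|\Delta p_s*\rho\|_{L^1}^2 .
\]
Take $\tau=1/\Lambda(n)$. By Lemma \ref{lem:basic}(iii), $s\gamma_s(0)\le C\Lambda(n)/n$ for $s\le\tau$. The claim now follows, with $\omega=C\omega_0$, from \eqref{square} and Taylor's formula
\[
\psi(0+)=\psi(\tau)-\tau\psi'(\tau)+\int_0^\tau s\psi''(s)ds.\qedhere
\]
\end{proof}

We turn to the many-body estimate. Call a density \emph{regular} if it is the convolution of a heat kernel with a compactly supported probability measure. Such a density is positive and smooth, and it has Gaussian decay together with its derivatives. Marginal and conditional densities of a regular density are regular. This justifies the integrations by parts below. For $\epsilon,\lambda>0$ put
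\[
\varpi(d\xi)=\frac{e^{-\epsilon|\xi|^2/2}\mu(d\xi)}{\lambda+|\xi|^2},\qquad G(x)=\int e^{i\xi\cdot x}\varpi(d\xi).
\]
Then $\gamma_\epsilon=\lambda G-\Delta G$ and $|G|\le\varpi(\RR^\ell)\le\kappa(\lambda)$.

\begin{lemma}\label{lem:grad}
Assume {\rm(H.2)} or {\rm(H.3)}. For every regular density $\rho$ on $\RR^\ell$,
\[
\int|\nabla G|^2\rho\,dx\le C\kappa(\lambda)^2(\lambda+I(\rho)),
\]
with $C$ independent of $\epsilon,\lambda$ and $\rho$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(\lambda)$ and denote the left side by $Y^2$. Under (H.2) we have $\gamma_\epsilon\ge0$ and $0\le G\le\kappa$. Thus $-G\Delta G\le\kappa\gamma_\epsilon\le\lambda\kappa^2-\kappa\Delta G$. Since $|\nabla G|^2=\operatorname{div}(G\nabla G)-G\Delta G$,
\[
Y^2\le\lambda\kappa^2+\int(\kappa-G)\nabla G\cdot\nabla\rho\,dx\le\lambda\kappa^2+\kappa Y\sqrt{I(\rho)},
\]
and the claim follows. Under (H.3), $\kappa$ is a multiple of $\lambda^{-H}$. Plancherel's identity and $H>\frac14$ give $\|G'\|_{L^2}^2\le C\lambda^{1/2-2H}\le C\kappa^2\sqrt\lambda$. It remains to note that $\|\rho\|_{L^\infty}\le\|\rho'\|_{L^1}\le\sqrt{I(\rho)}$.
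\end{proof}

\begin{proposition}\label{prop:hartree}
Assume {\rm(H.2)} or {\rm(H.3)}. Let $\sigma_{m,\epsilon}$ be the top of the spectrum of
\[
\mathcal L=\frac12\sum_{j=1}^m\Delta_{x_j}+\sum_{1\le i<j\le m}\gamma_\epsilon(x_i-x_j)
\]
on $L^2(\RR^{m\ell})$. There are numbers $r_m=O(m^{-1/3}\log m)$ such that, for all large integers $m$ and all $\epsilon>0$,
\[
\frac{\sigma_{m,\epsilon}}m\le\frac12\,\cee\Big(\frac m{1-r_m}\Big).
\]
\end{proposition}

\begin{proof}
In the Rayleigh quotient of a normalized $\psi\in C_c^\infty(\RR^{m\ell})$, replace $\psi^2$ by its symmetrization, and convolve with a narrow heat kernel. The Fisher information does not increase, and the potential term changes by an arbitrarily small amount. Hence
\begin{equation}\label{ray}
\frac{\sigma_{m,\epsilon}}m\le\sup\Big\{\frac{m-1}2\,\EE\gamma_\epsilon(X_1-X_2)-\frac{\bar I}8\Big\}.
\end{equation}
The supremum is over exchangeable vectors $(X_1,\dots,X_m)$ with a regular density $F$, and $\bar I=\EE|\nabla_{x_m}\log F(X_1,\dots,X_m)|^2$. Fix such a vector. Take $\lambda=\cee(m)$, and write $\kappa=\kappa(\lambda)$ and $S=\kappa(\lambda+\bar I)$.

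\textbf{Step 1: conditioning.} For $0\le k<m$, let $\cgg_k=\sigma(X_1,\dots,X_k)$. Let $\rho_k$ be the conditional density of $X_m$ given $\cgg_k$. It is also the conditional density of each $X_j$ with $j>k$. Put $v_k=\nabla\log\rho_k$. Differentiating the marginals of $F$ under the integral sign gives
\[
v_k(X_m)=\EE[v_{m-1}(X_m)\mid\cgg_k,X_m].
\]
So $(v_k(X_m))_k$ is a martingale, and $I_k:=\EE I(\rho_k)=\EE|v_k(X_m)|^2$ increases to $I_{m-1}=\bar I$. Let $q=\lfloor m^{1/3}\rfloor$. By the pigeonhole principle, there is $k\le m-1-q$ with
\[
J:=I_{k+q}-I_k=\EE|v_{k+q}(X_m)-v_k(X_m)|^2\le Cm^{-2/3}\bar I .
\]

\textbf{Step 2: two integrations by parts.} Write $X=X_{k+1}$ and $Y=X_m$. Conditionally on $\cgg_{k+1}$, we integrate by parts in $Y$:
\[
-\EE\Delta G(Y-X)=\EE[\nabla G(Y-X)\cdot v_{k+1}(Y)].
\]
Lemma \ref{lem:grad}, applied conditionally, gives $\EE|\nabla G(Y-X)|^2\le C\kappa S$. So replacing $v_{k+1}$ by $v_k$ costs at most $C\sqrt{\kappa SJ}\le Cm^{-1/3}S$.

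Next let $\tilde v$ be the logarithmic gradient of the conditional density of $X$ given $\cgg_k$ and $Y$. Integration by parts in $X$ gives
\[
\EE[\nabla G(Y-X)\cdot v_k(Y)]=\EE[G(Y-X)\,\tilde v(X)\cdot v_k(Y)].
\]
By exchangeability, $\EE|\tilde v(X)-v_k(X)|^2=I_{k+1}-I_k\le J$. So replacing $\tilde v$ by $v_k$ costs at most $\kappa\sqrt{J\bar I}\le Cm^{-1/3}S$. As $\gamma_\epsilon=\lambda G-\Delta G$, we have shown that
\begin{equation}\label{step2}
\EE\gamma_\epsilon(X_1-X_2)\le T+Cm^{-1/3}S,\qquad T:=\EE\big[G(Y-X)(\lambda+v_k(X)\cdot v_k(Y))\big].
\end{equation}

\textbf{Step 3: splitting the particles.} Regard $L^2(\varpi;\mathbb C^{1+\ell})$ as a real Hilbert space, and consider its random elements
\[
V_j(\xi)=e^{i\xi\cdot X_j}\big(\sqrt\lambda,v_k(X_j)\big),\qquad j>k .
\]
They satisfy $\EE\|V_j\|^2\le S$, and $\EE\langle V_i,V_j\rangle=T$ for $i\ne j$. In particular $|T|\le S$. Let $\bar V=q^{-1}\sum_{j=k+1}^{k+q}V_j$ and $M=\EE[V_m\mid\cgg_{k+q}]$. Since $\bar V$ is $\cgg_{k+q}$-measurable,
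\[
2T=2\EE\langle\bar V,M\rangle\le\EE\|\bar V\|^2+\EE\|M\|^2\le T+\frac{2S}q+\EE\|M\|^2 .
\]
Define $M'$ like $M$, but with $v_{k+q}$ in place of $v_k$. Then $\EE\|M-M'\|^2\le\kappa J$, so $\EE\|M\|^2\le\EE\|M'\|^2+2\sqrt{S\kappa J}$. One more integration by parts gives
\[
M'(\xi)=(\sqrt\lambda,-i\xi)\int e^{i\xi\cdot y}\rho_{k+q}(y)dy,
\]
whence $\|M'\|^2\le Q(\rho_{k+q})$. Combining these bounds with \eqref{step2}, we obtain
\[
\EE\gamma_\epsilon(X_1-X_2)\le\EE Q(\rho_{k+q})+Cm^{-1/3}\kappa(\lambda+\bar I).
\]

\textbf{Step 4.} By Lemma \ref{lem:basic}(iv), $\frac m2$ times the last error term is at most $r_m(\cee(m)+\bar I)/8$, where $r_m=Cm^{-1/3}\log m$. For large $m$ we have $r_m<1$. Since $\bar I\ge\EE I(\rho_{k+q})$, the quantity in braces in \eqref{ray} is at most
\begin{align*}
&\frac12\EE\Big[mQ(\rho_{k+q})-\frac{1-r_m}4I(\rho_{k+q})\Big]+\frac{r_m}8\cee(m)\\
&\qquad\le\frac{1-r_m}2\,\cee\Big(\frac m{1-r_m}\Big)+\frac{r_m}8\cee(m).
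\end{align*}
The proposition follows because $\cee$ is non-negative and non-decreasing.
\end{proof}

\section{Feynman--Kac formulas and functionals of Brownian bridges}\label{sec:FK}

The variance of the $k$-th term of \eqref{chaos} does not depend on $z$ or $x$. It equals
\begin{equation}\label{ak}
a_k(\tau)=\int_{0<s_1<\dots<s_k<\tau}\int\EE e^{i\sum_j\xi_j\cdot\Xi(s_j)}\,\mu(d\xi_1)\cdots\mu(d\xi_k)\,ds,
\end{equation}
where $\Xi$ is the difference of two independent copies of $B_\tau^{0,0}$. The integrand is positive.

\begin{lemma}\label{lem:chaos}
Let $\iota=0$ under {\rm(H.1)} and {\rm(H.2)}, and let $\iota=\frac12$ under {\rm(H.3)}. For $k\ge1$ and $\tau\le t$,
\[
a_k(\tau)\le\frac{C^k\tau^{k\eta-\iota}}{\Gamma((k+1)\eta)} .
\]
Under {\rm(H.3)}, the bound remains true if $\mu$ is replaced in \eqref{ak} by $(1+|\xi|)^\eta\mu(d\xi)$.
\end{lemma}

\begin{proof}
Put $s_0=0$, $s_{k+1}=\tau$ and $d_j=s_{j+1}-s_j$. We use the Dirichlet integral
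\begin{equation}\label{dir}
\int_{0<s_1<\dots<s_k<\tau}\prod_{j=0}^kd_j^{\eta-1}ds=\frac{\Gamma(\eta)^{k+1}\tau^{(k+1)\eta-1}}{\Gamma((k+1)\eta)}.
\end{equation}
Under (H.1) or (H.2), the inner integral in \eqref{ak} is the integral of the joint density of the $\Xi(s_j)$ against $\gamma^{\otimes k}$. Given the earlier values, $\Xi(s_j)$ is Gaussian with variance $\varsigma_j=2d_{j-1}(\tau-s_j)/(\tau-s_{j-1})$ in each coordinate. Also $\sup_yp_\varsigma*|\gamma|(y)\le C\varsigma^{\eta-1}$ for $\varsigma\le2t$. Integrating successively bounds the inner integral by $C^k\prod_j\varsigma_j^{\eta-1}$. Now use $\prod_{j=1}^k\varsigma_j=2^k\tau^{-1}\prod_{j=0}^kd_j$ and \eqref{dir}.

Under (H.3), both spectral densities are at most $C(1+|\xi|)^{1/2-\eta}$. Fourier inversion at the endpoint of the bridge gives
\[
\EE e^{i\sum_j\xi_j\Xi(s_j)}=\sqrt{\frac\tau\pi}\int_\RR\exp\Big\{-\sum_{j=0}^kd_j\zeta_j^2\Big\}d\zeta_0,\qquad\zeta_j=\zeta_0+\xi_1+\dots+\xi_j .
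\]
Since $1+|\xi_j|\le(1+|\zeta_{j-1}|)(1+|\zeta_j|)$, the inner integral in \eqref{ak} is at most
\[
C^k\sqrt\tau\prod_{j=0}^k\int_\RR e^{-d_j\zeta^2}(1+|\zeta|)^{1-2\eta}d\zeta\le C^{k}\sqrt\tau\prod_{j=0}^kd_j^{\eta-1}.
\]
Apply \eqref{dir} again.
\end{proof}

Let $\K_\tau^\epsilon$ be defined like $\K_\tau$ from the noise $\phi\mapsto W(p_{\epsilon/2}*\phi)$, whose covariance is $\gamma_\epsilon$. This multiplies the Fourier transform of $q_k$ by $\prod_je^{-\epsilon|\xi_j|^2/4}$. Hence $\K_\tau^\epsilon(z,x)\to\K_\tau(z,x)$ in $L^2(\Omega)$ as $\epsilon\to0$. By hypercontractivity, for $p\ge2$,
\begin{equation}\label{hyper}
\max\big\{\|\K_\tau(z,x)\|_p,\|\K_\tau^\epsilon(z,x)\|_p\big\}\le1+\tau^{-\iota/2}\sum_{k\ge1}\frac{(Cp\tau^\eta)^{k/2}}{\Gamma((k+1)\eta)^{1/2}}<\infty .
\end{equation}
In particular, \eqref{rep} gives $\sup_x\|U(x)\|_p<\infty$ for every $p$.

We recall the bridge formulas of \cite{HLN} and \cite[Section 4]{HL}. Put $\phi(s,y)=p_{\epsilon/2}(y-B_\tau^{z,x}(s))\mathbf 1_{[0,\tau]}(s)$, and let $\EE_B$ denote expectation over the bridge. Comparing chaos expansions gives
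\[
\K_\tau^\epsilon(z,x)=\EE_B\exp\{W(\phi)-\tfrac12\|\phi\|_\HH^2\}.
\]
So $\K_\tau$ and $U$ are non-negative. For every integer $m\ge2$, we also get
\begin{equation}\label{FKm}
\EE\K_\tau^\epsilon(z,x)^m=\EE\exp\Big\{\int_0^\tau\sum_{1\le i<j\le m}\gamma_\epsilon(B^i(s)-B^j(s))ds\Big\},
\end{equation}
where $B^1,\dots,B^m$ are independent copies of $B_\tau^{0,0}$.

Next let $f\in\HH$ be such that each $f(s,\cdot)$ is in $C_c^\infty$ and $h(s,\cdot)=\gamma*f(s,\cdot)$ is bounded on $[0,t]\times\RR^\ell$. For $\tau=t$ we have $\langle q_k,f^{\otimes k}\rangle=\frac1{k!}\EE\big(\int_0^th(s,B_t^{z,x}(s))ds\big)^k$. Summing over $k$ gives
\begin{equation}\label{ST}
\EE\big[\K_t(z,x)\,e^{W(f)-\frac12\|f\|_\HH^2}\big]=\EE\exp\Big\{\int_0^th(s,B_t^{z,x}(s))ds\Big\}.
\end{equation}
This identity gives the convexity that we need.

\begin{proposition}\label{prop:convex}
Let $F=\max_{i\le N}\log U(x_i)$ for some points $x_1,\dots,x_N$. Let $y_0<y_1$, $\vartheta\in(0,1)$ and $y=(1-\vartheta)y_0+\vartheta y_1$. If $\PP(F<y_0)>0$, then
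\[
\Phi^{-1}(\PP(F\le y))\ge(1-\vartheta)\Phi^{-1}(\PP(F<y_0))+\vartheta\,\Phi^{-1}(\PP(F<y_1)).
\]
\end{proposition}

\begin{proof}
Choose an orthonormal basis $(e_j)$ of $\HH$ consisting of smooth, compactly supported functions. The variables $c_j=\int_0^t(\gamma*e_j(s,\cdot))(B_t^{z,x}(s))ds$ are bounded. Put
\[
U_k(x)=\int\EE_B\exp\Big\{\sum_{j\le k}\big(c_jW(e_j)-\tfrac12c_j^2\big)\Big\}\nu_x(dz).
\]
By \eqref{ST}, $U_k(x)$ and $U(x)$ have the same inner product with $e^{W(f)}$ for every $f$ in the span of $e_1,\dots,e_k$. Therefore $U_k(x)=\EE[U(x)\mid W(e_1),\dots,W(e_k)]$, and $U_k(x)\to U(x)$ almost surely.

By H\"older's inequality, $F_k=\max_i\log U_k(x_i)$ is a convex function of the standard Gaussian vector $(W(e_j))_{j\le k}$. Apply \eqref{ehr} to its sublevel sets at heights $y_0$ and $y_1$. Then let $k\to\infty$, using
\[
\limsup_k\PP(F_k\le y)\le\PP(F\le y),\qquad\liminf_k\PP(F_k\le y_j)\ge\PP(F<y_j).\qedhere
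\]
\end{proof}

\section{Moment asymptotic and regularity}\label{sec:mom}

\subsection*{Moment asymptotic}

\begin{proposition}\label{prop:mom}
Fix $\theta>1$. For all large integers $m$,
\begin{equation}\label{mom}
\sup_x\log\|U(x)\|_m\le\frac t2\,\cee(\theta m).
\end{equation}
For all large $n$,
\begin{equation}\label{uptail}
\sup_x\PP\big(\log U(x)\ge\theta\Lambda(n)\big)\le e^{-n}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{rep}, Minkowski's inequality and Fatou's lemma, it suffices to bound $\|\K_t^\epsilon(z,x)\|_m$ uniformly in $\epsilon$. By \eqref{FKm}, we may take $z=x=0$.

Under (H.1), \eqref{FKm} gives $\log\|\K_t^\epsilon(0,0)\|_m\le\frac t2m\gamma(0)$. Moreover, \eqref{gauss} and $Q\le\gamma(0)$ show that
\begin{equation}\label{H1E}
\lim_{m\to\infty}\cee(m)/m=\gamma(0).
\end{equation}
So \eqref{mom} holds in this case.

Under (H.2) or (H.3), let $T_s$ be the kernel of $e^{s\mathcal L}$, with $\mathcal L$ as in Proposition \ref{prop:hartree}. Formula \eqref{FKm} says that $T_s(0,0)=(2\pi s)^{-m\ell/2}\,\EE\K_s^\epsilon(0,0)^m$. For $\tau<t$, self-adjointness gives
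\[
T_t(0,0)=\big\langle T_{\tau/2}(0,\cdot),e^{(t-\tau)\mathcal L}T_{\tau/2}(0,\cdot)\big\rangle_{L^2}\le e^{(t-\tau)\sigma_{m,\epsilon}}T_\tau(0,0).
\]
Take $\tau=m^{-1/\eta}$. Then $\|\K_\tau^\epsilon(0,0)\|_m\le C\tau^{-1/4}$ by \eqref{hyper}, and Proposition \ref{prop:hartree} yields
\[
\log\|\K_t^\epsilon(0,0)\|_m\le\frac t2\,\cee\Big(\frac m{1-r_m}\Big)+C\log m .
\]
By Lemma \ref{lem:basic}(i), for large $m$ we have $\cee(\theta m)\ge\theta(1-r_m)\cee(m/(1-r_m))$ and $\cee(m)\ge cm$. This proves \eqref{mom}.

For \eqref{uptail}, take $m=\lfloor m_n/\sqrt\theta\rfloor$. By Lemma \ref{lem:basic}(ii), $m_n\to\infty$, so $m\ge m_n/\theta$ for large $n$. Applying \eqref{mom} with $\sqrt\theta$ in place of $\theta$, we get
\[
\theta\Lambda(n)\ge\frac nm+\frac t2\cee(m_n)\ge\frac nm+\log\|U(x)\|_m .
\]
Markov's inequality completes the proof.
\end{proof}

\subsection*{H\"older continuity}

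As a function of $x$, the field $U$ need not have a uniform modulus of continuity, because $\nu_x$ can change quickly. It does have one as a function of $w(x)$.

\begin{proposition}\label{prop:holder}
For each $p\ge2$ there is $C_p$ such that, for all $x,x'$,
\[
\|U(x)-U(x')\|_p\le C_p|w(x)-w(x')|^{\eta/2}.
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{Kholder}
\sup_z\|\K_t(z,x)-\K_t(z,x')\|_p\le C_p|x-x'|^{\eta/2}.
\end{equation}
Under (H.1) or (H.2), we follow \cite[Section 5]{HL}. With $\varsigma=s(t-s)/t$, the mild equation reads
\[
\K_t(z,x)=1+\int_0^t\int p_\varsigma\Big(y-z-\frac st(x-z)\Big)\K_s(z,y)W(ds,dy).
\]
Let $g_s(y)$ be the absolute difference of the heat kernels in this formula for $x$ and for $x'$. Then
\[
\|g_s\|_{L^1}\le C(|x-x'|/\sqrt\varsigma)^\eta,\qquad\|g_s*|\gamma|\|_{L^\infty}\le C\varsigma^{\eta-1}.
\]
By \eqref{hyper}, the norms $\|\K_s(z,y)\|_p$ are bounded for $s\le t$. The Burkholder and Minkowski inequalities therefore bound the square of the left side of \eqref{Kholder} by $C_p|x-x'|^\eta\int_0^t\varsigma^{\eta/2-1}ds$. The last integral is finite.

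Under (H.3), changing $x$ to $x'$ multiplies the Fourier transform of $q_k$ by $e^{-iv}$, where $v=(x'-x)\sum_js_j\xi_j/t$. We have
\[
|1-e^{-iv}|^2\le4|v|^\eta\le4|x-x'|^\eta\prod_j(1+|\xi_j|)^\eta.
\]
So \eqref{Kholder} follows from the last assertion of Lemma \ref{lem:chaos} and hypercontractivity.

Now \eqref{rep}, \eqref{hyper} and \eqref{Kholder} give
\[
\|U(x)-U(x')\|_p\le C_p\big(|x-x'|^{\eta/2}+\|\nu_x-\nu_{x'}\|_{\rm TV}\big).
\]
The total variation distance is bounded, so it is at most a constant times its power $\eta/2$. Lemma \ref{lem:geo}(ii) finishes the proof.
\end{proof}

By Kolmogorov's theorem, $U\circ w^{-1}$ has a continuous version, and hence so does $U$. The same theorem, rescaled, shows that for $p>2\ell/\eta$ and every cube $\mathsf C$ of side $r\le1$,
\begin{equation}\label{osc}
\big\|\operatorname{osc}_{\mathsf C}\,(U\circ w^{-1})\big\|_p\le C_p\,r^{\eta/2}.
\end{equation}

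\section{Spatial asymptotic}\label{sec:spatial}

Put $M_n=\sup\{\log U(x):|x|\le e^{n/\ell}\}$. This is non-decreasing in $n$, and $\Lambda(n+1)/\Lambda(n)\to1$ by Lemma \ref{lem:basic}(ii). So \eqref{main} will follow once we show that $M_n/\Lambda(n)\to1$ almost surely along the integers.

\subsection{The upper bound}

\begin{theorem}\label{thm:up}
Almost surely, $\limsup_{n\to\infty}M_n/\Lambda(n)\le1$.
\end{theorem}

\begin{proof}
Fix $\delta>0$. By Lemma \ref{lem:geo}(i), the image of $\BB(0,e^{n/\ell})$ under $w$ lies in $\BB(0,Ce^{n/\ell})$. Cover this ball by at most $Ce^{(1+\delta)n}$ cubes of side $e^{-\delta n/\ell}$.

By \eqref{osc}, the probability that $U\circ w^{-1}$ oscillates by more than $1$ on some cube is at most
\[
C_p\exp\{(1+\delta)n-\delta\eta pn/(2\ell)\}.
\]
This is summable in $n$ if $p$ is a large fixed number. By \eqref{uptail}, the probability that $\log U\circ w^{-1}$ exceeds $(1+\delta)\Lambda((1+2\delta)n)$ at the center of some cube is at most $Ce^{-\delta n}$. The Borel--Cantelli lemma and Lemma \ref{lem:basic}(ii) give $\limsup M_n/\Lambda(n)\le(1+\delta)(1+2\delta)$ almost surely. Let $\delta\to0$.
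\end{proof}

\subsection{The lower bound}

We begin by constructing, for each point of $\X(L)$, a shift of the noise that creates a peak there.

\begin{lemma}\label{lem:shift}
Fix $L>0$ and $\delta,\zeta\in(0,\frac18)$. There is $d\ge1$ such that, for all large $n$, one can assign to each $x\in\X(L)$ an element $f_x\in\HH$ with the following properties:
\begin{itemize}
\item[(i)] $\|f_x\|_\HH^2=2n$;
\item[(ii)] $\langle f_x,f_{x'}\rangle_\HH\le2\zeta n$ whenever $|x-x'|\ge d$;
\item[(iii)] $\EE[U(x)e^{W(f_x)-n}]\ge2e^{(1-5\delta)\Lambda(n)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\rho_j,\theta_j,A,D$ from Lemma \ref{lem:profile}, and let $t'=(1-4\delta)t$. Place intervals $J_1,J_2,J_3$ of lengths $\theta_jt'$ in $[0,t]$, in this order, separated from each other and from the endpoints by four gaps of length $\delta t$. Define
\[
\pi_x(s)=\Big(1-\frac st\Big)b(x)+\frac stx,\qquad f_x(s,y)=a\sum_{j=1}^3\mathbf 1_{J_j}(s)\rho_j(y-\pi_x(s)),
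\]
where $a=\sqrt{2n/(t'A)}$. Then $\|f_x\|_\HH^2=a^2t'A=2n$, which is (i).

The monotonicity of $b$ gives $(\pi_x(s)-\pi_{x'}(s))\cdot(x-x')\ge\frac st|x-x'|^2$. Hence $|\pi_x(s)-\pi_{x'}(s)|\ge\delta|x-x'|$ on each $J_j$. If $|x-x'|\ge d\ge6/\delta$, Lemma \ref{lem:decor} and \eqref{prof2} yield
\[
\langle f_x,f_{x'}\rangle_\HH\le a^2t'\omega(\delta d)\Big(1+\frac{\Lambda(n)}n(\Lambda(n)+D)\Big)\le Cn\,\omega(\delta d).
\]
So (ii) holds for a large $d$ that does not depend on $n$.

For (iii), let $|z-b(x)|\le L$. The process $B_t^{z,x}-\pi_x$ is a Brownian bridge from $z'=z-b(x)$ to $0$. Let $P$ be the operator of convolution with $p_{\delta t}$, and let
\[
S_j=\exp\big\{\theta_jt'(\tfrac12\Delta+a\,\gamma*\rho_j)\big\}.
\]
The potentials $\gamma*\rho_j$ are smooth and bounded, and the operators $S_j$ preserve positivity. By \eqref{ST} and the Markov property,
\[
\EE[\K_t(z,x)e^{W(f_x)-n}]=\frac{(PS_1PS_2PS_3P)(z',0)}{p_t(z')},
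\]
where the numerator denotes an integral kernel.

Put $g_j=\sqrt{\rho_j}\le n^{K/2}\mathbf 1_{\BB(0,2)}$. Since $p_{\delta t}\ge c$ on $\BB(0,L+4)$, for all $y,y'$ and $j=1,2$ we have
\begin{gather*}
p_{\delta t}(z'-y)\ge cn^{-K/2}g_1(y),\qquad p_{\delta t}(y)\ge cn^{-K/2}g_3(y),\\
p_{\delta t}(y-y')\ge cn^{-K}g_j(y)g_{j+1}(y').
\end{gather*}
The spectral theorem and Jensen's inequality give
\[
\langle g_j,S_jg_j\rangle_{L^2}\ge\exp\{\theta_jt'(aQ(\rho_j)-I(\rho_j)/8)\}.
\]
Since $p_t(z')\le C$, it follows that
\[
\EE[\K_t(z,x)e^{W(f_x)-n}]\ge cn^{-3K}\exp\Big\{\sqrt{2nt'A}-\frac{t'}8D\Big\}\ge cn^{-3K}e^{(1-4\delta)\Lambda(n)}.
\]
The last step uses \eqref{prof} and $\sqrt{1-4\delta}\ge1-4\delta$. Now integrate against $\nu_x(dz)$. The ball $\BB(b(x),L)$ has mass at least $\frac12$, and $\K_t\ge0$ elsewhere. Since $\Lambda(n)\ge c\sqrt n$, we obtain (iii).
\end{proof}

In the setting of Lemma \ref{lem:shift}, define the events
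\[
E_x=\big\{\log U(x)\ge(1-5\delta)\Lambda(n),\ |W(f_x)-2n|\le\zeta n\big\}.
\]

\begin{lemma}\label{lem:events}
For all large $n$ and all $x,x'\in\X(L)$ with $|x-x'|\ge d$,
\[
e^{-(1+2\zeta)n}\le\PP(E_x)\le e^{-(1-\zeta)n},\qquad\PP(E_x\cap E_{x'})\le e^{-(2-4\zeta)n}.
\]
\end{lemma}

\begin{proof}
The variable $W(f_x)$ has variance $2n$, and $W(f_x)+W(f_{x'})$ has variance at most $4(1+\zeta)n$. The Gaussian tail bound gives
\[
\PP(E_x)\le e^{-(2-\zeta)^2n/4},\qquad\PP(E_x\cap E_{x'})\le e^{-(2-\zeta)^2n/(2+2\zeta)}.
\]
These imply the two upper bounds.

For the lower bound, let $d\tilde\PP=e^{W(f_x)-n}d\PP$ and $\beta=\zeta^2/8$. By H\"older's inequality and \eqref{hyper},
\[
\tilde\EE U(x)^2\le\|U(x)\|_{2(1+\beta)/\beta}^2\,\|e^{W(f_x)-n}\|_{1+\beta}\le Ce^{\beta n}.
\]
The Paley--Zygmund inequality and Lemma \ref{lem:shift}(iii) then give
\[
\tilde\PP\big(\log U(x)\ge(1-5\delta)\Lambda(n)\big)\ge ce^{-\beta n}.
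\]
Under $\tilde\PP$, the variable $W(f_x)$ is normal with mean and variance $2n$. So $\tilde\PP(|W(f_x)-2n|>\zeta n)\le2e^{-2\beta n}$. Hence $\tilde\PP(E_x)\ge e^{-\zeta n}$ for large $n$. Finally, $\PP(E_x)\ge e^{-(1+\zeta)n}\tilde\PP(E_x)$.
\end{proof}

\begin{theorem}\label{thm:low}
For every $\delta\in(0,\frac18)$ there is $c>0$ such that, for all large $n$,
\[
\PP\big(M_n<(1-7\delta)\Lambda(n)\big)\le e^{-cn}.
\]
\end{theorem}

\begin{proof}
Set $\vartheta=\delta/(3+7\delta)$ and $\zeta=\vartheta^2/72$. Take $L=L_0$ from Lemma \ref{lem:geo}(iii), and $d$ from Lemma \ref{lem:shift}. Let $x_1,\dots,x_N$ be a maximal $d$-separated subset of $\X(L_0)\cap\BB(0,e^{n/\ell})$. Comparing volumes shows that $ce^n\le N\le Ce^n$. Let $F=\max_i\log U(x_i)$, so that $F\le M_n$. Put
\[
y_0=(1-7\delta)\Lambda(n),\qquad y=(1-6\delta)\Lambda(n),\qquad y_1=4\Lambda(n).
\]
Then $y=(1-\vartheta)y_0+\vartheta y_1$.

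\textbf{Step 1: a peak is not too unlikely.} Let $\Sigma=\sum_i\mathbf 1_{E_{x_i}}$. Lemma \ref{lem:events} gives $\EE\Sigma\ge ce^{-2\zeta n}$ and $\EE\Sigma^2\le Ce^{4\zeta n}$. Therefore, for large $n$,
\[
\PP(F>y)\ge\PP(\Sigma>0)\ge\frac{(\EE\Sigma)^2}{\EE\Sigma^2}\ge e^{-9\zeta n}.
\]
Since $1-\Phi(v)\le e^{-v^2/2}$ for $v\ge0$, this implies
\[
\Phi^{-1}(\PP(F\le y))\le\sqrt{18\zeta n}=\tfrac12\vartheta\sqrt n .
\]

\textbf{Step 2: a much higher peak is unlikely.} We have $y_1\ge\frac43\Lambda(3n)$. So \eqref{uptail} gives $\PP(F\ge y_1)\le Ne^{-3n}\le Ce^{-2n}$. Thus $\Phi^{-1}(\PP(F<y_1))\ge\sqrt n$ for large $n$.

\textbf{Step 3: concavity.} If $\PP(F<y_0)=0$, there is nothing to prove. Otherwise Proposition \ref{prop:convex} and the first two steps give
\[
(1-\vartheta)\Phi^{-1}(\PP(F<y_0))\le\tfrac12\vartheta\sqrt n-\vartheta\sqrt n=-\tfrac12\vartheta\sqrt n .
\]
Hence $\PP(M_n<y_0)\le\PP(F<y_0)\le e^{-\vartheta^2n/8}$.
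\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:up} and \ref{thm:low}, with the Borel--Cantelli lemma, prove \eqref{main}.

For \eqref{tail}, let $\theta>1$. Since $\Lambda(n)\ge\theta\Lambda(n/\theta^2)$, inequality \eqref{uptail} bounds the probability in \eqref{tail} by $e^{-n/\theta^2}$ for large $n$. Conversely, the given point $x$ belongs to $\X(L)$ for some $L$. Apply the lower bound of Lemma \ref{lem:events} with $n'=(1-5\delta)^{-2}n$ in place of $n$. Since $(1-5\delta)\Lambda(n')\ge\Lambda(n)$, the probability is at least $e^{-(1+2\zeta)n'}$. Now let $\theta\to1$ and $\delta,\zeta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Under (H.1), \eqref{H1E} gives $\Lambda(n)\sim\sqrt{2t\gamma(0)n}$. In the other cases Theorem \ref{thm:main} applies, by Remark \ref{rem:hyp} when $\gamma\ge0$. Under (S), the dilation $\rho\mapsto r^\ell\rho(r\,\cdot)$ multiplies $Q$ by $r^\alpha$ and $I$ by $r^2$. Hence $\cee(m)=m^{2/(2-\alpha)}\cee_H(\gamma)$, and minimizing in \eqref{Lambda} gives
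\[
\Lambda(n)=\frac{4-\alpha}2\,n^{\frac2{4-\alpha}}\Big(\frac{t\,\cee_H(\gamma)}{2-\alpha}\Big)^{\frac{2-\alpha}{4-\alpha}} .
\]
In both cases, substitute $n=\ell\log R$ and use \eqref{main}.
\end{proof}

It remains to verify Example \ref{ex:log}. There $\gamma$ is a positive Bessel kernel with exponential decay, so (H.2) holds. We have $\gamma_s(0)\sim\frac{c_\ell}2\log(1/s)$ as $s\to0$, and \eqref{QI} gives $Q(\rho)\le\frac{c_\ell}2\log(1+I(\rho))+C$. The first estimate, used in \eqref{gauss} with $s=1/m$, and the second together show that $\cee(m)\sim\frac{c_\ell}2m\log m$. Hence $\Lambda(n)\sim(\frac12c_\ell\,t\,n\log n)^{1/2}$, and \eqref{main} gives the stated rate.

\end{document}
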